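\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title[Residuals of lex plus powers ideals]{Residuals of Lex Plus Powers
Ideals by Complementing Monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Richert and Sabourin proved that the residual of a lex plus powers ideal
in its complete intersection of pure powers is lex plus powers. We prove
this in a few lines, with no induction and no Hilbert functions, from the
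fact that complementing the divisors of a monomial reverses lex order. We
also give a short proof of their application, that extremality of the
last graded Betti numbers of lex plus powers ideals implies extremality
of the first. This proof works for one list of degrees at a time, over
any field.
\end{abstract}

\maketitle

\section{Introduction}

By Macaulay's theorem \cite{Macaulay}, every homogeneous ideal of
$R=k[x_1,\dots,x_n]$ shares its Hilbert function with a lex ideal.
Clements and Lindstr\"om \cite{CL} obtained the same result modulo
$P=\langle x_1^{a_1},\dots,x_n^{a_n}\rangle$, where
$a_1\le\dots\le a_n$. The ideals of $R$ that become lex modulo $P$ are
the lex plus powers ideals. Eisenbud, Green and Harris \cite{EGH}
conjectured that they account for the Hilbert functions of all ideals
containing a regular sequence of degrees $a_1,\dots,a_n$, and
Charalambous and Evans conjectured that they also have the largest graded
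Betti numbers. A recent preprint \cite{OpenAI} announces proofs of both
conjectures in characteristic zero. We make no use of it, and our field
is arbitrary.

Linkage is a basic tool for these questions, and to use it one needs to
know that the residual $P:L$ of a lex plus powers ideal $L$ is lex plus
powers. This is the main result of Richert and Sabourin \cite{RS}. They
encode the ideals by recursively defined vectors, define a dual vector,
and check by cases that it satisfies the recursion. Caviglia and
Sammartano \cite[Proposition 3.2]{CS} gave a shorter proof, the simplest
we have found in the literature. It proceeds by induction on $n$, using
the Hilbert functions of linked ideals and an extremal characterization
of lex plus powers ideals taken from Caviglia and Kummini \cite{CK}.
There is a direct argument for $n=2$ in \cite[Section 2]{CDS}. A further
proof, by Francisco, is mentioned without details in \cite{RS}; we have
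not seen it and cannot exclude an overlap with ours.

In section~\ref{colon} we obtain the theorem directly from the
definitions. The monomials outside $P$ are the divisors of
$w=x_1^{a_1-1}\cdots x_n^{a_n-1}$. The map $v\mapsto w/v$ takes those
outside $L$ to those inside $P:L$, and it reverses lex order. It
therefore turns a final segment into an initial segment. Neither
ingredient is new. The first is Alexander duality for monomial ideals
(see Miller \cite{Miller}), and the second is the familiar self-duality
of the posets of Clements and Lindstr\"om (see the survey \cite{BL}). Our
point is that nothing else is needed.

In section~\ref{apply} we reprove the application in \cite{RS} to the
Eisenbud-Green-Harris conjecture, without mapping cones and without
changing the regular sequence. In section~\ref{vectors} we translate the
theorem into the vectors of \cite{RS}, so as to recover that form of it
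as well. The proof of the theorem depends on neither of these sections.

\section{Background}

Let $k$ be a field, $R=k[x_1,\dots,x_n]$ and
$\m=\langle x_1,\dots,x_n\rangle$. Monomials of equal degree are compared
in lex order, with $x_1>\dots>x_n$. Fix a list $\A=\{a_1,\dots,a_n\}$ of
integers with $1\le a_1\le\dots\le a_n$, and put
\[
P=\langle x_1^{a_1},\dots,x_n^{a_n}\rangle,\qquad
w=x_1^{a_1-1}\cdots x_n^{a_n-1}.
\]
A monomial lies outside $P$ exactly when it divides $w$.

Two definitions are in use. The first is the one in \cite{RS}. The second
says that the ideal is lex modulo $P$, and it allows the unit ideal.

\begin{definition}[Charalambous and Evans]
A monomial ideal $L$ is $LPP(\A)$ if $x_1^{a_1},\dots,x_n^{a_n}$ are
among its minimal generators and, for every other minimal monomial
generator $g$, all monomials greater than $g$ and of the same degree
belong to $L$. An ideal is \emph{lex plus powers} if it is $LPP(\B)$ for
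some non-decreasing list $\B$.
\end{definition}

\begin{definition}
A monomial ideal $L\supseteq P$ is \emph{$\A$-lex} if $v\in L$ implies
$u\in L$ whenever $u>v$ are divisors of $w$ of the same degree.
\end{definition}

The two routine lemmas below pass between these definitions. A \emph{lex
segment} consists of the greatest few monomials of some degree, and a
\emph{lex ideal} is spanned by a lex segment in each degree. We recall
the standard fact that multiplying a lex segment by all the variables
gives a lex segment. Indeed, let $v$ be in the segment and $u>x_iv$.
Delete from each of $u$ and $x_iv$ one factor of its last variable. The
resulting monomials satisfy $u'\ge v'\ge v$, so the divisor $u'$ of $u$
is in the segment. It follows that an ideal generated by lex segments is
lex, and that $\m\Lambda$ is lex if $\Lambda$ is.

\begin{lemma}\label{l:equiv}
For a monomial ideal $L\supseteq P$, the following are equivalent.
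\begin{enumerate}
\item[(a)] $L$ is $\A$-lex.
\item[(b)] If $g\notin P$ is a minimal monomial generator of $L$, then
$L$ contains all greater monomials of the same degree.
\item[(c)] $L=P+\Lambda$ for a lex ideal $\Lambda$.
\end{enumerate}
In particular, every $LPP(\A)$ ideal is $\A$-lex.
\end{lemma}

\begin{proof}
(a) implies (b) because $g$ divides $w$, and each greater monomial either
divides $w$ or lies in $P$. Given (b), let $\Lambda$ be generated by the
lex segments ending at these $g$; this gives (c). Finally, (c) implies
(a) because a divisor of $w$ in $P+\Lambda$ lies in $\Lambda$.
\end{proof}

\begin{lemma}\label{l:strict}
Let $L\ne R$ be $\A$-lex, and let $b_i\le a_i$ be least with
$x_i^{b_i}\in L$. Then $b_1\le\dots\le b_n$, and $L$ is
$LPP(\{b_1,\dots,b_n\})$.
\end{lemma}

\begin{proof}
Suppose $b=b_{i+1}<b_i$. Then $b<a_i\le a_{i+1}$, so $x_i^b>x_{i+1}^b$
are divisors of $w$. Hence $x_i^b\in L$, a contradiction. The $x_i^{b_i}$
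are minimal generators of $L$. The remaining ones lie outside $P$, so
Lemma~\ref{l:equiv}(b) applies to them.
\end{proof}

\section{The colon ideal}\label{colon}

\begin{theorem}\label{t:main}
A monomial ideal $L\supseteq P$ is $\A$-lex if and only if $P:L$ is
$\A$-lex. In particular, if $L\neq P$ is $LPP(\A)$, or merely $\A$-lex,
then $P:L$ is $LPP(\B)$ for a list $\B$ with $b_i\le a_i$ for all $i$.
\end{theorem}

\begin{proof}
The ideal $P:L$ is monomial and contains $P$. A divisor $v$ of $w$ lies
outside $P:L$ exactly when $vg$ divides $w$ for some monomial $g\in L$.
That is,
\begin{equation}\label{e:dual}
v\notin P:L\quad\Longleftrightarrow\quad w/v\in L.
\end{equation}
Let $L$ be $\A$-lex, and let $u>v$ be divisors of $w$ of the same degree.
Then $w/v>w/u$, and so
\[
u\notin P:L\ \Longrightarrow\ w/u\in L\ \Longrightarrow\ w/v\in L
\ \Longrightarrow\ v\notin P:L.
\]
Thus $P:L$ is $\A$-lex. Applying \eqref{e:dual} twice gives $P:(P:L)=L$,
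and the converse follows. The last assertion is Lemmas~\ref{l:equiv}
and~\ref{l:strict}, since $P:L\ne R$ when $L\ne P$.
\end{proof}

Formula \eqref{e:dual} also determines $\B$: the entry $b_i$ is the
number of monomials among $w,\,w/x_i,\,\dots,\,w/x_i^{a_i-1}$ that lie
in $L$.

\begin{example}
Let $\A=\{3,3,3\}$ and $L=P+\langle x^2y,x^2z,xy^2\rangle$ in $k[x,y,z]$,
so that $w=x^2y^2z^2$. In degree $4$, the only divisor of $w$ outside $L$
is the least one, $y^2z^2$, together with its successor $xyz^2$. Their
complements $x^2$ and $xy$ are the two greatest divisors of degree $2$,
and they span $(P:L)_2$. Altogether
$P:L=\langle x^2,xy,y^3,z^3,y^2z^2\rangle$, which is $LPP(\{2,3,3\})$.
\end{example}

\begin{remark}\label{r:wording}
The theorem is stated in \cite[Corollary 2]{RS} for
``${\rm lpp}_{\le}(\A)$-ideals''. The proof there concerns the ideals
attached to ${\rm lpp}_{\le}(\A)$-vectors, and these are precisely the
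proper $\A$-lex ideals (Proposition~\ref{p:vectors} below). So
Theorem~\ref{t:main} covers everything that proof covers. The wording of
\cite[Section 2 and Definition 5]{RS} would admit every $LPP(\B)$ ideal
with $b_i\le a_i$, but in that generality the statement is false. The
ideal $\langle x^2,y^2\rangle$ is $LPP(\{2,2\})$, whereas
\[
\langle x^3,y^3\rangle:\langle x^2,y^2\rangle=\langle x^3,xy,y^3\rangle
\]
has $xy$ as a minimal generator and does not contain $x^2$. The
formulation in \cite{CS} is likewise for $\A$-lex ideals.
\end{remark}

\begin{corollary}\label{c:colon}
If $L$ is $\A$-lex, then so is $L:\m$.
\end{corollary}

\begin{proof}
By Theorem~\ref{t:main} and Lemma~\ref{l:equiv}, $P:L=P+\Lambda$ with
$\Lambda$ lex. Then $L=P:\Lambda$, so
$L:\m=P:\m\Lambda=P:(P+\m\Lambda)$. Since $\m\Lambda$ is lex, the theorem
applies again.
\end{proof}

\section{An application to the Eisenbud-Green-Harris conjecture}
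\label{apply}

For a proper homogeneous ideal $I$, write
$\beta^I_{i,j}=\dim_k\Tor_i^R(R/I,k)_j$. The first and last of these
numbers count minimal generators and socle elements:
\[
\beta^I_{1,d+1}=\dim I_{d+1}-\dim R_1I_d,\qquad
\beta^I_{n,d+n}=\dim (I:\m)_d-\dim I_d .
\]
Call $(I,L)$ an \emph{$\A$-pair} if $L$ is $LPP(\A)$, the homogeneous
ideal $I$ contains a regular sequence of forms of degrees
$a_1,\dots,a_n$, and $I$ and $L$ have the same Hilbert function.

\begin{conjecture}\label{c:first}
Every $\A$-pair $(I,L)$ satisfies $\beta^I_{1,j}\le\beta^L_{1,j}$ for all
$j$.
\end{conjecture}

\begin{conjecture}\label{c:last}
Every $\A$-pair $(I,L)$ satisfies $\beta^I_{n,j}\le\beta^L_{n,j}$ for all
$j$.
\end{conjecture}

Richert \cite{Richert} showed that Conjecture~\ref{c:first}, taken for
all $\A$, is equivalent to the Eisenbud-Green-Harris conjecture on the
growth of Hilbert functions, and that it implies Conjecture~\ref{c:last}
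for all $\A$. The converse implication is \cite[Theorem 10]{RS}. Its
proof there applies Conjecture~\ref{c:last} to the residuals of $I$ and
$L$. This changes the list $\A$, so a new regular sequence must be found.
We instead shrink $I$ and $L$, which keeps $\A$ fixed and turns $I_d$
into socle. The underlying observation, that $R_1U\subseteq V$ is the
same as $U\subseteq V:R_1$, is also the idea behind the duality for
Macaulay posets (see \cite{BL}).

\begin{theorem}\label{t:socle}
Fix $k$ and $\A$. If Conjecture~\ref{c:last} holds for $\A$, then
Conjecture~\ref{c:first} holds for $\A$.
\end{theorem}

\begin{proof}
Let $(I,L)$ be an $\A$-pair, and fix $d\ge0$. Let $Q\subseteq I$ be
generated by the regular sequence, so that $Q$ and $P$ have the same
Hilbert function. Define $I'$ and $L'$ degree by degree:
\[
\begin{array}{c|ccc}
 & e\le d & e=d+1 & e\ge d+2\\ \hline
I'_e & Q_e & Q_{d+1}+R_1I_d & I_e\\
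L'_e & P_e & P_{d+1}+V & L_e
\end{array}
\]
Here $V$ is spanned by the greatest divisors of $w$ of degree $d+1$, as
many as are needed to make $\dim L'_{d+1}=\dim I'_{d+1}$. Since
$\dim P_{d+1}\le\dim I'_{d+1}\le\dim L_{d+1}$ and $L$ is $\A$-lex, $V$
exists and lies in $L_{d+1}$. Thus $I'$ and $L'$ are ideals with the same
Hilbert function, $Q\subseteq I'$, and $L'$ is $\A$-lex. From
$P\subseteq L'\subseteq L$ we see that $x_i^{a_i}$ is the least power of
$x_i$ in $L'$. By Lemma~\ref{l:strict}, $(I',L')$ is an $\A$-pair.

By construction $I_d\subseteq(I':\m)_d$. Conjecture~\ref{c:last} for
$(I',L')$ therefore gives
\[
\dim L_d=\dim I_d\le\dim(I':\m)_d\le\dim(L':\m)_d .
\]
The ideals $L$ and $L':\m$ are $\A$-lex (Corollary~\ref{c:colon}), so one
of their degree $d$ components contains the other. Hence
$L_d\subseteq(L':\m)_d$, that is, $R_1L_d\subseteq L'_{d+1}$.

Let $c$ be the number of $i$ with $a_i=d+1$. The corresponding powers
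$x_i^{a_i}$ lie in $L'_{d+1}$. Being minimal generators of $L$, they are
linearly independent modulo $R_1L_d$. On the other side, $I'_{d+1}$ is
spanned by $R_1I_d$ and $c$ members of the regular sequence. So
\[
\dim R_1L_d+c\le\dim L'_{d+1}=\dim I'_{d+1}\le\dim R_1I_d+c .
\]
As $\dim L_{d+1}=\dim I_{d+1}$, this says that
$\beta^I_{1,d+1}\le\beta^L_{1,d+1}$.
\end{proof}

Combining this with Richert's results quoted above, we recover the
equivalence stated in \cite{RS}.

\begin{corollary}
The Eisenbud-Green-Harris conjecture is equivalent to the assertion that
Conjecture~\ref{c:last} holds for all $\A$.
\end{corollary}

\section{The statement in terms of vectors}\label{vectors}

This section is a dictionary. It justifies Remark~\ref{r:wording} and
shows that Theorem~\ref{t:main} contains the assertion about dual vectors
in \cite[Corollary 2]{RS}. Put $\A_2=\{a_2,\dots,a_n\}$, and let $R'$,
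$P'$, $w'$ be the analogues of $R$, $P$, $w$ in the variables
$x_2,\dots,x_n$. We recall from \cite{RS} the
${\rm lpp}_{\le}(\A)$-vectors, which we call $\A$-vectors, together with
the data attached to them.

\begin{definition}
For $n=1$, an $\A$-vector is $\T=(d)$ with $1\le d\le a_1$. Put
$\C_\A=(a_1)$, $l(\T)=\sigma(\T)=d$ and $W_\T=\langle x_1^d\rangle$. If
$d<a_1$, put $\alpha(\T)=d$ and $\T^*=(a_1-d)$. Put
$\alpha(\C_\A)=\infty$.

For $n>1$, an $\A$-vector is a list $\T=(\T_1,\dots,\T_r)$ of
$\A_2$-vectors with $1\le r\le a_1$, $r\le l(\T_r)$ and
$\sigma(\T_i)<\alpha(\T_{i+1})$ for $i<r$. The vector $\C_\A$ consists of
$a_1$ copies of $\C=\C_{\A_2}$. If $s$ entries of $\T$ equal $\C$, put
$l(\T)=r$ and
\[
\sigma(\T)=\begin{cases}\sigma(\T_r)&\T_r\ne\C,\\
\sigma(\C)+s-1&\T_r=\C,\end{cases}
\qquad
\alpha(\T)=\begin{cases}r&r<a_1,\\ r-1+\alpha(\T_1)&r=a_1,\end{cases}
\]
\[
W_\T=\langle x_1^r,\ x_1^{r-1}W_{\T_1},\ \dots,\ W_{\T_r}\rangle,
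\qquad
\T^*=(\T_r^*,\dots,\T_1^*,\underbrace{\C,\dots,\C}_{a_1-r}).
\]
Here $W_{\T_i}$ is formed in $R'$, and entries $\C^*$ are omitted.
\end{definition}

\begin{proposition}\label{p:vectors}
The map $\T\mapsto W_\T$ is a bijection from the $\A$-vectors onto the
proper $\A$-lex ideals. If $\T\ne\C_\A$, then $\T^*$ is an $\A$-vector
and $W_{\T^*}=P:W_\T$.
\end{proposition}

\begin{proof}
For a proper monomial ideal $L\supseteq P$, let $l(L)$ be the least $r$
with $x_1^r\in L$. Let $\sigma(L)$ be the least $d$ with $L_d=R_d$, and
let $\alpha(L)$ be the least degree of a divisor of $w$ in $L$, with
$\alpha(P)=\infty$. If $L\ne P$, then $w\in L$, so
\begin{equation}\label{e:as}
1\le\alpha(L)\le\sigma(L)<\sigma(P).
\end{equation}
We prove the proposition by induction on $n$, together with the claim
that the bijection preserves $l$, $\sigma$, $\alpha$ and sends $\C_\A$ to
$P$. The case $n=1$ is immediate.

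For $n>1$, the proper monomial ideals containing $P$ are, uniquely, the
\[
L=x_1^rR\oplus x_1^{r-1}M_1\oplus\dots\oplus M_r ,
\]
where $1\le r\le a_1$ and
$R'\supsetneq M_1\supseteq\dots\supseteq M_r\supseteq P'$ are monomial
ideals. We claim that $L$ is $\A$-lex if and only if
\begin{equation}\label{e:slices}
\text{each $M_i$ is $\A_2$-lex, and $\sigma(M_i)<\alpha(M_{i+1})$ for
$i<r$.}
\end{equation}
The first condition expresses the lex property for pairs of monomials
with equal $x_1$-exponent. The second is necessary. If a divisor $v$ of
$w'$ lies in $M_{i+1}$, then $x_1^{r-i}v'>x_1^{r-i-1}v$ for each divisor
$v'$ of $w'$ of degree $\deg v-1$, so every such $v'$ lies in $M_i$.
Conversely, \eqref{e:as} and \eqref{e:slices} show that the $M_i$
different from $P'$ come first, say $M_1,\dots,M_t$, and that
\begin{equation}\label{e:chain}
\alpha(M_1)\le\sigma(M_1)<\alpha(M_2)\le\dots\le\sigma(M_t)<\sigma(P').
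\end{equation}
Thus $\sigma(M_h)\le\alpha(M_i)-(i-h)$ for $h<i$. So if a divisor of $w$
lies in $L$, then so does every monomial of the same degree with larger
$x_1$-exponent. This proves the claim.

The inequalities in \eqref{e:slices} by themselves force
$M_i\supseteq M_{i+1}$, and an $\A$-lex ideal satisfies $r\le l(M_r)$ by
Lemma~\ref{l:strict}. By induction, $M_i=W_{\T_i}$ therefore gives the
required bijection. It preserves $l$ and sends $\C_\A$ to $P$. We have
$\sigma(L)=\max_i\{\sigma(M_i)+r-i\}$, and by \eqref{e:chain} the maximum
occurs at $i=\min\{t+1,r\}$. Likewise $\alpha(L)$ is the least of the
numbers $\alpha(M_i)+r-i$ and, when $r<a_1$, the number $r$. The former
are least at $i=1$, where the value is at least $r$. These are the
formulas for $\sigma(\T)$ and $\alpha(\T)$.

Finally, let $L=W_\T\ne P$. By Theorem~\ref{t:main}, $P:L$ is a proper
$\A$-lex ideal, so it corresponds to an $\A$-vector. By \eqref{e:dual},
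the ideals $\{f\in R': x_1^jf\in P:L\}$, for $j=a_1-1,\dots,0$, are
\[
P':M_r,\ \dots,\ P':M_1,\ \underbrace{P',\dots,P'}_{a_1-r}.
\]
Discarding the unit ideals $P':P'$ and using induction, we find that this
vector is $\T^*$.
\end{proof}

\end{document}
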